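\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness of normalized ground states]{Infinitely many normalized ground states of a mass supercritical Schr\"odinger equation, and a condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the least energy solutions of
$$-\Delta u+\lambda u=g(u)\ \hbox{ in }\R^N,\qquad \int_{\R^N}|u|^2\,dx=\rho,$$
are unique when $g$ has at least mass critical growth. Under the standard hypotheses of the existence theory the answer is negative. For $N=3$ and any $\rho>0$ we construct a $\cC^1$ nonlinearity, cubic near $0$ and satisfying Jeanjean's Ambrosetti--Rabinowitz and monotonicity conditions, for which there are infinitely many positive radial ground states. We also show that, for every $N\geq3$, uniqueness is restored once the monotonicity condition is made two-sided.
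\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of least energy solutions $(\lambda,u)$ of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N,\ N\geq3,\\
u\in H^1(\R^N),\\
\int_{\R^N}|u|^2\,dx=\rho,
\end{array}\right.
\end{equation}
where $\rho>0$ is given. Solutions of \eqref{eq} are profiles of standing waves of the nonlinear Schr\"odinger equation. The conserved mass $\rho$ is the power of a beam in optics, and the number of atoms in a condensate.

Put $G(s):=\int_0^sg(t)\,dt$, $H(s):=g(s)s-2G(s)$, $h:=H'$, $2_*:=2+\frac4N$ and $2^*:=\frac{2N}{N-2}$, and let $|\cdot|_p$ be the $L^p$-norm. Solutions of \eqref{eq} are critical points of
$$J(u):=\frac12|\nabla u|_2^2-\int_{\R^N}G(u)\,dx\quad\hbox{on}\quad\cS:=\{u\in H^1(\R^N):|u|_2^2=\rho\},$$
and they lie in
$$\cM:=\Big\{u\in H^1(\R^N)\setminus\{0\}:|\nabla u|_2^2=\frac N2\int_{\R^N}H(u)\,dx\Big\}.$$
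A {\em normalized ground state} is a solution of \eqref{eq} with the least value of $J$.

In the mass supercritical case the existence of ground states goes back to Jeanjean \cite{J}, see also \cite{BS}. He assumed that $g$ is odd and that
\begin{equation}\label{eq:J}
0<aG(s)\leq g(s)s\leq bG(s),\qquad h(s)s>2_*H(s)\qquad\hbox{for }s\neq0,
\end{equation}
with $2_*<a\leq b<2^*$. These conditions were relaxed by Jeanjean and Lu \cite{JL} and by Bieganowski and Mederski \cite{BM}. For a pure power, the ground state is unique up to sign and translation by Kwong's theorem \cite{K} and scaling. The second condition in \eqref{eq:J} ensures that every orbit of the mass preserving dilations meets $\cM$ exactly once. It is therefore natural to ask whether uniqueness holds in the whole class \eqref{eq:J}.

The known results at fixed mass first prove uniqueness at fixed $\lambda$ and then study the mass as a function of $\lambda$; see \cite{LRN,HS} and the recent work on two powers \cite{SZ,Luo}. In particular, Song and Zou \cite{SZ} settle the case of two focusing powers of at most mass critical growth. In the supercritical range this route is closed, because D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions with the same $\lambda$. Continua of positive solutions for asymptotically homogeneous $g$ were obtained in \cite{JZZ}. Normalized ground states are known to be non-unique on some metric graphs and polygons \cite{DSTi,DST}, where the geometry of the domain is responsible. As far as we know, the question above has remained open.

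Following \cite{BM}, we write $f_1\preceq f_2$ if $f_1\leq f_2$ on $\R$ and the inequality is strict at points arbitrarily close to $0$. We use the following assumptions.
\begin{itemize}
\item[(G0)] $g\in\cC^1(\R)$ is odd and $g'(0)=0$.
\item[(G1)] $2_*H(s)\preceq h(s)s$.
\item[(G2)] $H(s)\preceq(2^*-2)G(s)$.
\item[(G3)] $h(s)s\preceq2^*H(s)$.
\item[(G4)] $|h(s)|\leq c(|s|+|s|^{2^*-1})$, and $G(s)/|s|^{2_*}\to\infty$, $G(s)/|s|^{2^*}\to0$ as $|s|\to\infty$.
\end{itemize}
We shall see that (G0) and (G3) imply (G2). Under (G0)--(G2) the limit $\eta:=\lim_{s\to0}G(s)/|s|^{2_*}$ exists and is finite. We quote \cite[Theorem 1.1]{BM} in the following form. {\em If (G0)--(G2) and (G4) hold and
\begin{equation}\label{eq:small}
2^*\eta\,C_{N,2_*}^{2_*}\rho^{2/N}<1,
\end{equation}
where $C_{N,2_*}$ is the best Gagliardo--Nirenberg constant, then $\inf_{\cS\cap\cM}J$ is attained by a positive radial solution of \eqref{eq}.}

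Our main result shows that uniqueness fails in the physical dimension, and that there may even be infinitely many ground states.

\begin{Th}\label{th:main}
Let $N=3$ and $\rho>0$. There is a function $g$ satisfying (G0)--(G2), (G4) and \eqref{eq:J}, with $g(s)=s^3$ near $0$, for which \eqref{eq} has infinitely many positive and radially symmetric normalized ground states, with pairwise different multipliers $\lambda$. For every $k\geq1$ there is such a $g$ of class $\cC^\infty$ with at least $k$ of them.
\end{Th}

The second result identifies a hypothesis that restores uniqueness. By a {\em positive solution} we mean a pair $(\lambda,u)\in\R\times H^1(\R^N)$ with $u>0$ and $-\Delta u+\lambda u=g(u)$, the mass being free.

\begin{Th}\label{th:uni}
Let $N\geq3$ and assume (G0), (G1) and (G3). For every $\alpha>0$ there is exactly one positive radial solution $(\lambda(\alpha),u_\alpha)$ with $u_\alpha(0)=\alpha$. Every positive solution is a translate of one of these, and
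$$\frac{d}{d\alpha}|u_\alpha|_2^2<0\quad\hbox{for all }\alpha>0.$$
Hence \eqref{eq} has at most one positive solution up to translations. If in addition (G4) and \eqref{eq:small} hold, then the normalized ground state is unique up to sign and translation.
\end{Th}

Let us comment on the hypotheses.
\begin{itemize}
\item[(E1)] Conditions (G1) and (G3) say that the local exponent $h(s)s/H(s)$ stays in $[2_*,2^*]$ and is not identically equal to an endpoint near $0$. Apart from this it may be any continuous function on $(0,\infty)$. It need not be monotone or have limits.
\item[(E2)] The nonlinearities of \cite{DPG} with both powers mass supercritical satisfy (G1) and (G3). So uniqueness at fixed $\lambda$ is false under the assumptions of Theorem \ref{th:uni}.
\item[(E3)] In Theorem \ref{th:main}, (G3) fails in a thin layer across which $g$ rises steeply. The layer must multiply $g(s)-\lambda s$ by more than $3/2$. Formally the corresponding factor in dimension $N$ is $N/2$, whereas (G1) and (G2) let $g$ jump by a factor of at most $N^2/(N^2-4)$. This is why the construction is three-dimensional. We do not know whether (G0)--(G2) imply uniqueness when $N\geq4$.
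\end{itemize}

The proof of Theorem \ref{th:main} has four steps.
\begin{itemize}
\item[{\em Step 1.}] For $N=3$ the positive radial solutions form a curve parametrized by $\alpha=u(0)$.
\item[{\em Step 2.}] A steep layer in $g$, placed just below the top of the cubic soliton, makes the mass increase along part of this curve. Abrupt changes of $g$ were used at fixed $\lambda$ in \cite{CGH}. Here they must be small enough to respect \eqref{eq:J}.
\item[{\em Step 3.}] We switch the layer on gradually and stop when the derivative of the mass first vanishes. This gives a degenerate ground state. Along the curve, raising its height by $\delta$ costs energy $O(\delta^4)$.
\item[{\em Step 4.}] A perturbation of $G$ of size $\delta^{9/4}$, placed at distance $\delta$ above that height, is small in $\cC^2$ and gains energy of order $\delta^{15/4}$. A Poincar\'e--Miranda argument tunes infinitely many such perturbations at once.
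\end{itemize}
For Theorem \ref{th:uni} we linearize the mass of the superlevel sets of $u$ and look at the level where its relative variation is least. There we use (G3) inside and (G1) outside. Working at fixed height is an idea from \cite{PS,ST}, the Pohozaev-type multipliers correspond to the functions $ru'+\theta u$ of \cite{K}, and continuation to a known case is used as in \cite{FL}. The monotonicity properties in Lemmas \ref{lem:shape} and \ref{lem:shape2} were obtained for two powers in \cite{SZ}.

\section{Positive radial solutions}

The letters $c,C$ denote positive constants that may change from line to line. Put
$$K:=H-\tfrac4NG,\qquad W:=4G-(N-2)H.$$
For $s>0$ we have
\begin{equation}\label{eq:KW}
\Big(\frac K{s^2}\Big)'=\frac{hs-2_*H}{s^3},\qquad\Big(\frac W{s^2}\Big)'=(N-2)\frac{2^*H-hs}{s^3}.
\end{equation}
Both quotients tend to $0$ as $s\to0$, so (G3) implies (G2).

Let $\cG$ be the convex set of all $g$ satisfying (G0)--(G2), and let $g\in\cG$. On $(0,\infty)$ we have $K>0$ and $W\geq0$, and $W$ does not vanish identically near $0$. Since $8G=NW+N(N-2)K$, the functions $G$, $H$ and $h$ are positive there. Thus $g(s)/s$ is strictly increasing, and $2_*G\leq gs\leq2^*G$.

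Let $(\lambda,u)$ be a positive solution. By elliptic regularity $u$ is classical and vanishes at infinity. The Pohozaev and Nehari identities give $2\lambda|u|_2^2=\int W(u)\,dx$, so $\lambda>0$. After a translation, $u$ is radial and $u'<0$ for $r>0$ \cite{LN}. Moreover $u$, $u'$, $u''$ decay exponentially and $u'/u\to-\sqrt\lambda$ \cite{BL,PS}.

We write $f(s):=g(s)-\lambda s$, $F(s):=G(s)-\frac\lambda2s^2$, $q:=-u'$ and $dV:=r^{N-1}dr$. {\em A dot stands for $r\frac d{dr}$.} Functions of $s$ are evaluated at $u(r)$ unless stated otherwise. Set
$$y:=\frac{rq}u,\quad\omega:=r^{N-2}u^2,\quad E:=\frac{r^2(q^2+2F)}{u^2},\quad\chi:=\frac{r^2H}{u^2},\quad P:=\big(E-(N-2)y\big)\omega,$$
$$m(r):=\int_0^ru^2\,dV,\qquad m_\infty:=m(\infty),\qquad\hat m:=\frac m{r^Nu^2}.$$
The equation gives $(q^2+2F)\dot{}=-2(N-1)q^2$, so $q^2+2F>0$. It also gives
\begin{gather}
\dot y=y^2-(N-2)y+\frac{r^2f}u=\frac P\omega+\chi,\qquad\dot E=2(1+y)E-2(N-1)y^2,\label{eq:y}\\
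P=\int_0^r(W-2\lambda u^2)\,dV.\label{eq:P}
\end{gather}

\begin{Lem}\label{lem:shape}
Let $g\in\cG$. Then $y\leq N-2+\sqrt\lambda\,r$, and $y/r^2$ is decreasing. Consequently
\begin{equation}\label{eq:gauss}
u(tr)^2\geq u(r)^2e^{y(r)(1-t^2)}\quad\hbox{for all }r,t>0.
\end{equation}
\end{Lem}

\begin{proof}
Let $w:=(y-N+2)/r$. By \eqref{eq:y}, $w'\geq w^2-\lambda$ wherever $w\geq0$. Since $w$ does not blow up, $w\leq\sqrt\lambda$.

Put $\beta:=E/y$, $\nu:=\chi/y$ and $z:=\beta+\nu-N=\dot y/y-2$. By (G1), $\dot\chi\leq(2-\frac4Ny)\chi$. Hence
$$\dot\beta=(\beta-N+1)(2y-\beta)+\beta(1-\nu),\qquad\dot\nu\leq\nu\big(N-\beta-\nu-\tfrac4Ny\big),$$
$$\dot z\leq(2y-\beta-\nu)z+2y\big(1-\tfrac{N+2}N\nu\big).$$
Let $\alpha=u(0)$. As $r\to0$ we have $y\to0$, $z\to0$ and $\nu\to NH(\alpha)/(\alpha f(\alpha))>\frac{2N}{N+2}$. Multiplying the last inequality by its integrating factor, which tends to $0$ as $r\to0$, we see that $z<0$ for small $r$.

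Suppose that $z$ has a first zero. There $\dot z\geq0$, so $\nu<1$ and $\beta>N-1$. These two inequalities persist for all larger $r$, because while they hold, $\dot\nu<\nu(1-\nu)$ and $\dot\beta>(\beta-N+1)(2y-\beta)$. Since $y\to\infty$, and $\dot\beta>0$ whenever $\beta\leq2y$, we get $\liminf_{r\to\infty}\beta>N-1$. Then $\dot y/y\geq1+c$ for large $r$, contrary to the first claim. So $z<0$, that is, $y/r^2$ is decreasing. Integrating $(\log u)\dot{}=-y$ gives \eqref{eq:gauss}.
\end{proof}

Let $L:=-\Delta+\lambda-g'(u)$. Let $\vp$ and $\psi$ be the radial solutions, regular at the origin, of
$$L\vp=0,\quad\vp(0)=1,\qquad\qquad L\psi=-u,\quad\psi(0)=0.$$
Every regular radial solution of
\begin{equation}\label{eq:lin}
Lv=-\tau u,\qquad\tau\in\R,
\end{equation}
equals $v(0)\vp+\tau\psi$. If it tends to $0$ at infinity, then it decays exponentially together with $v'$. We consider the property
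\begin{itemize}
\item[(ND)] $\psi$ does not tend to $0$ at infinity.
\end{itemize}

\begin{Lem}\label{lem:ND3}
If $N=3$ and $g\in\cG$, then $\psi>0$ on $(0,\infty)$ and (ND) holds.
\end{Lem}

\begin{proof}
Put $U:=ru$ and $\Psi:=r\psi$. Then $U''=-rf$, $U'''=h-f'U'$ and $\Psi''=U-f'\Psi$. Hence
\begin{align}
U\Psi'-U'\Psi&=m-\int_0^rh\psi\,t^2\,dt,\label{eq:w1}\\
U'\Psi'-U''\Psi&=\tfrac12U^2-\int_0^rh\psi\,t\,dt.\label{eq:w2}
\end{align}
Since $Lq=-2q/r^2$, we also have
\begin{equation}\label{eq:w3}
\big(r^2q^2(\psi/q)'\big)'=q\,(r^2u-2\psi).
\end{equation}
The function $U$ is positive, first concave and then convex, and it tends to $0$. So $U'=u(1-y)$ changes sign exactly once. Near the origin $\psi>0$. Suppose that $\psi$ has a first zero $r_0>0$, so that $\Psi'(r_0)\leq0$.

If $y(r_0)<1$, then $U$ increases on $(0,r_0)$. By \eqref{eq:w1}, $(\psi/u)'\leq m/U^2\leq r$ there, and so $2\psi\leq r^2u$. By \eqref{eq:w3}, $\psi/q$ is nondecreasing on $(0,r_0)$, a contradiction.

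If $y(r_0)\geq1$, then $U'\Psi'\geq0$ at $r_0$, and \eqref{eq:w1}, \eqref{eq:w2} give
$$m(r_0)\leq\int_0^{r_0}h\psi\,t^2\,dt\leq r_0\int_0^{r_0}h\psi\,t\,dt\leq\tfrac12r_0U(r_0)^2.$$
That is, $\hat m(r_0)\leq\frac12$. But by \eqref{eq:gauss},
$$\hat m(r_0)\geq\int_0^1t^2e^{1-t^2}dt>\tfrac13+\tfrac2{15}+\tfrac4{105}>\tfrac12.$$
Thus $\psi>0$. If $\psi$ tended to $0$, then \eqref{eq:w2} would give $\int_0^\infty h\psi\,t\,dt=0$, which is impossible.
\end{proof}

Let $X$ be the space of radial functions in $L^2(\R^N)\cap\cC_0(\R^N)$.

\begin{Lem}\label{lem:comp}
Let $g_n,g\in\cG$ and $\alpha>0$. Let $(\lambda_n,u_n)$ be positive radial solutions for $g_n$ with $u_n(0)\to\alpha$. Suppose that $g_n\to g$ in $\cC^1([0,\alpha])$ and that $g_n(u_n(0))$ is bounded. Then a subsequence converges in $\R\times X$ to a positive solution for $g$.
\end{Lem}

\begin{proof}
Since $F_n(u_n(0))>0$, we may assume that $\lambda_n\to\lambda\in[0,2G(\alpha)/\alpha^2]$. Then $f(\alpha)>0$, so the ball $\{u_n>\alpha\}$, if nonempty, shrinks to a point. A subsequence therefore converges in $\cC^1_{loc}$ to a solution $u$ of the radial equation for $g$ with $u(0)=\alpha$. The limit is nonnegative and nonincreasing, and it is positive by uniqueness for the initial value problem.

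The value $l:=u(\infty)$ satisfies $f(l)=0$ and $F(l)\geq0$, the latter because $q^2+2F\geq0$. As $g(s)/s$ is strictly increasing, $l=0$.

Suppose that $\lambda=0$. Then $y\leq N-2$ by Lemma \ref{lem:shape}, and $P\geq c$ for large $r$ by \eqref{eq:P}. Since $H(s)\geq cs^{2^*}$ on $[0,\alpha]$, \eqref{eq:y} gives
$$\dot y\geq c\big(\omega^{-1}+\omega^{2/(N-2)}\big)\geq c\quad\hbox{for large }r,$$
a contradiction. So $\lambda>0$. The maximum principle now gives exponential decay of $u_n$, uniformly in $n$, and convergence in $X$ follows.
\end{proof}

\begin{Prop}\label{prop:curve}
Let $\cK\subset\cG$ be convex and contain $|s|^{p-2}s$ for some $2_*<p<2^*$. Suppose that (ND) holds for all positive solutions of all $g\in\cK$. Then for each $g\in\cK$ and $\alpha>0$ there is exactly one positive radial solution $(\lambda_g(\alpha),u_{g,\alpha})$ with $u_{g,\alpha}(0)=\alpha$.

For $A>\alpha$, this solution is locally the restriction of a $\cC^1$ map from $\{g\in\cC^1([-A,A]):g(0)=0\}\times(0,A)$ to $\R\times X$. It is smooth in $\alpha$ if $g$ is smooth. The function $v=\partial_\alpha u_{g,\alpha}$ solves \eqref{eq:lin} with $\tau=\lambda_g'(\alpha)$ and $v(0)=1$. With $\rho_g(\alpha):=|u_{g,\alpha}|_2^2$ we have
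\begin{equation}\label{eq:dJ}
\frac d{d\alpha}J(u_{g,\alpha})=-\frac12\lambda_g(\alpha)\rho_g'(\alpha).
\end{equation}
\end{Prop}

\begin{proof}
The map
$$(g,\alpha,\lambda,u)\mapsto\big(u(0)-\alpha,\ u-(-\Delta+\lambda)^{-1}g(u)\big)\in\R\times X$$
is of class $\cC^1$ for $\lambda>0$ and $|u|_\infty<A$. At a positive solution, its derivative in $(\lambda,u)$ is Fredholm of index $0$, because $g'(u)$ vanishes at infinity. The kernel consists of the solutions $(\tau,v)\in\R\times X$ of \eqref{eq:lin} with $v(0)=0$, and it is trivial by (ND). So the implicit function theorem applies. For $g\in\cK$ the nearby solutions are positive: their negative part is uniformly small, and testing the equation with it shows that it vanishes.

Fix $\alpha$ and join $g$ to the pure power by a segment. By the above and Lemma \ref{lem:comp}, the number of positive radial solutions with $u(0)=\alpha$ is finite and constant along the segment. For the pure power it equals $1$, by \cite{K} and scaling. The remaining claims follow by differentiation.
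\end{proof}

\section{Proof of Theorem \ref{th:main}}

In this section $N=3$. By Lemma \ref{lem:ND3}, Proposition \ref{prop:curve} applies with $\cK=\cG$.

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and $Q_\lambda:=\sqrt\lambda\,Q(\sqrt\lambda\,\cdot)$. The product $Q_\lambda(0)\,|Q_\lambda|_2^2$ does not depend on $\lambda$. On radial functions, the operator $-\Delta+\lambda-3Q_\lambda^2$ is invertible and has exactly one negative eigenvalue \cite{K,W}.

Let $\lambda_1\in(0,\frac12)$ be defined by $Q_{\lambda_1}(0)=1$, and fix
$$\theta\in(1-\lambda_1,1).$$
Fix also a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$.

\begin{Lem}\label{lem:layer}
There is a smooth $g_1\in\cG$, equal to $s^3$ on $[-1,1]$, such that $|g_1'(s)-3(1+\theta)s^2|$ is bounded,
\begin{equation}\label{eq:AR}
4G_1(s)\leq g_1(s)s\leq(4+2\theta)G_1(s),\qquad h_1(s)s\geq4H_1(s),
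\end{equation}
and $\rho_{g_1}(\alpha)>\rho_{g_1}(1)$ for some $\alpha>1$.
\end{Lem}

\begin{proof}
For small $\eps>0$ put
$$H^\eps(s):=\frac{s^4}2\Big(1+\theta\,\Theta\Big(\frac{|s|-1}{\eps^2}\Big)\Big),\qquad G^\eps(s):=s^2\int_0^{|s|}\frac{H^\eps(t)}{t^3}\,dt,\qquad g^\eps:=(G^\eps)'.$$
Then $g^\eps(s)s-2G^\eps(s)=H^\eps(s)$. The quotient $H^\eps/s^4$ is nondecreasing in $|s|$ and takes values in $[\frac12,\frac{1+\theta}2]$. Hence $2G^\eps\leq H^\eps\leq2(1+\theta)G^\eps$, and \eqref{eq:AR} holds. In particular $g^\eps\in\cG$. For $s\geq1+\eps^2$, the difference $g^\eps(s)-(1+\theta)s^3$ is linear. On $[1,1+\eps]$,
$$g^\eps(s)-s^3=\tfrac\theta2\,\Theta\big((s-1)/\eps^2\big)+O(\eps).$$

Let $(\lambda_\eps,u_\eps)$ be the solution for $g^\eps$ with $u_\eps(0)=1+\eps$. By Lemma \ref{lem:comp}, $\lambda_\eps\to\lambda_1$ and $u_\eps\to Q_{\lambda_1}$ in $X$ as $\eps\to0$. Put $f_0:=1-\lambda_1+\theta/2$. Where $u_\eps\geq1+\eps^2$ we have $-\Delta u_\eps=f_0+o(1)$, and where $u_\eps\geq1$ we have $c\leq-\Delta u_\eps\leq C$. So both of these sets are balls, and their squared radii equal $6\eps/f_0+o(\eps)$.

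The source $S_\eps:=g^\eps(u_\eps)-u_\eps^3$ is uniformly bounded. It vanishes outside the larger ball and equals $\theta/2+o(1)$ in the smaller one. Let $w_\eps:=(-\Delta+\lambda_\eps)^{-1}S_\eps$. The kernel $e^{-\sqrt{\lambda_\eps}|x|}/(4\pi|x|)$ belongs to $L^2(\R^3)$, and therefore
$$|w_\eps|_2\leq C|S_\eps|_1=O(\eps^{3/2}),\qquad w_\eps(0)=\int_0^\infty S_\eps e^{-\sqrt{\lambda_\eps}r}\,r\,dr=\frac{3\theta}{2f_0}\eps+o(\eps).$$
The difference $z_\eps:=u_\eps-Q_{\lambda_\eps}$ tends to $0$ uniformly and satisfies
$$(-\Delta+\lambda_\eps-3Q_{\lambda_\eps}^2)(z_\eps-w_\eps)=3Q_{\lambda_\eps}^2w_\eps+3Q_{\lambda_\eps}z_\eps^2+z_\eps^3.$$
Hence $\|z_\eps-w_\eps\|_{H^2}\leq C|w_\eps|_2+o(1)|z_\eps|_2$. It follows that $|z_\eps|_2$ and $|z_\eps-w_\eps|_\infty$ are $O(\eps^{3/2})$. Therefore
$$Q_{\lambda_\eps}(0)=1+\eps-w_\eps(0)+o(\eps)=1-\kappa\eps+o(\eps),\qquad\kappa:=\frac{\theta-1+\lambda_1}{f_0}>0,$$
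and
$$|u_\eps|_2^2=|Q_{\lambda_\eps}|_2^2+o(\eps)=|Q_{\lambda_1}|_2^2\big(1+\kappa\eps+o(\eps)\big).$$
Since $\rho_{g^\eps}(1)=|Q_{\lambda_1}|_2^2$, we may take $g_1:=g^\eps$ with $\eps$ small.
\end{proof}

\begin{Lem}\label{lem:large}
For every $C_0>0$ there is $A>0$ with the following property. If $g\in\cG$ and $|g'(s)-3\gamma s^2|\leq C_0$ for some $\gamma\in[1,2]$, then $\rho_g'(\alpha)<0$ and $\rho_g(\alpha)\leq A/\alpha$ for all $\alpha\geq A$.
\end{Lem}

\begin{proof}
The function $\tilde g(s):=\alpha^{-3}g(\alpha s)$ belongs to $\cG$, and $\|\tilde g-\gamma s^3\|_{\cC^1([-2,2])}=O(\alpha^{-2})$. By scaling, $\rho_g(\alpha)=\alpha^{-1}\rho_{\tilde g}(1)$ and $\rho_g'(\alpha)=\alpha^{-2}\rho_{\tilde g}'(1)$. For $\gamma s^3$ the mass is a constant divided by the height. The claim follows from the continuous dependence in Proposition \ref{prop:curve}.
\end{proof}

Put $g_t(s):=(1-t)s^3+tg_1(s)$ for $t\in[0,1]$. All these functions satisfy \eqref{eq:AR}.

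\begin{Lem}\label{lem:cusp}
There are $t_*\in(0,1]$ and $\alpha_*>1$ such that, for $g_*:=g_{t_*}$, we have $\rho_{g_*}'\leq0$ on $(0,\infty)$ and
$$\rho_{g_*}'(\alpha_*)=0,\qquad\rho_{g_*}(\alpha)<\rho_{g_*}(\alpha_*)\ \hbox{ for }\alpha>\alpha_*,\qquad\lambda_{g_*}'(\alpha_*)<0.$$
\end{Lem}

\begin{proof}
We have $\rho_{g_t}'(\alpha)<0$ if $t=0$, if $\alpha\leq1$, or if $\alpha$ is large (Lemma \ref{lem:large}). By Lemma \ref{lem:layer}, the set $\{(t,\alpha):\rho_{g_t}'(\alpha)\geq0\}$ is therefore compact and nonempty. Let $t_*>0$ be the least $t$ that occurs in it. Then $\rho_{g_*}'\leq0$, with equality somewhere. Let $\alpha_*$ be the largest zero of $\rho_{g_*}'$. It remains to find the sign of $\lambda_{g_*}'(\alpha_*)$.

Consider the form $\langle Lz,z\rangle$ on $T:=\{z\in H^1_{rad}(\R^3):\int uz\,dx=0\}$, where $u=u_{g_t,\alpha}$. An element of its kernel solves \eqref{eq:lin}, so by (ND) it is a multiple of $v=\partial_\alpha u_{g_t,\alpha}$. For $t<t_*$ we have $v\notin T$. Hence the form is nondegenerate, and its index is constant on $[0,t_*)\times(0,\infty)$. For $t=0$ this index is at most $1$. Since $T$ has codimension $1$, $L$ has at most two negative radial eigenvalues for $t<t_*$. The same then holds for $t=t_*$.

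Now let $(t,\alpha)=(t_*,\alpha_*)$ and $\tau:=\lambda_{g_*}'(\alpha_*)$. Then $v\in T$. If $\tau=0$, then $v=\vp$ spans the radial kernel of $L$ and is orthogonal to $u$. In that case $Lz=-u$ has a decaying radial solution, and $\psi=z-z(0)\vp$ decays, contrary to (ND). So $Lv\neq0$.

The function $\Lambda u:=ru'+\frac32u$ belongs to $T$ and satisfies $L\Lambda u=-2\lambda u-\frac32K'(u)$. Hence
\begin{equation}\label{eq:neg}
\langle L\Lambda u,\Lambda u\rangle=-\frac94\int_{\R^3}\big(h(u)u-2_*H(u)\big)\,dx<0,
\end{equation}
while $\langle Lv,\Lambda u\rangle=\langle Lv,v\rangle=0$. If $L$ had only one negative radial eigenvalue, the form would be nonnegative on $\{z\in H^1_{rad}:\langle Lz,\Lambda u\rangle=0\}$, and we would get $Lv=0$. So there are exactly two.

By Sturm's oscillation theorem, $\vp$ has exactly two zeros, and so it is positive for large $r$. But $\vp=v-\tau\psi$, where $v\to0$, $\psi>0$ and $\psi\not\to0$. Hence $\tau<0$.
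\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Replacing $g$ by $a^3g(\cdot/a)$ and $u$ by $au(a\,\cdot)$ preserves all the required properties and divides the mass by $a$. So it is enough to treat
$$\rho:=\rho_{g_*}(\alpha_*).$$
Let $(\lambda_*,u_*)$ be the solution for $g_*$ of height $\alpha_*$, and let $c_*$ be its energy.

{\em The perturbations.} Let $\mathcal B$ be the space of even functions $B\in\cC^2(\R)$ that vanish on $[-\alpha_*,\alpha_*]$ and are constant on $[\alpha_*+1,\infty)$, with the $\cC^2$-norm. Put $g^B:=g_*+B'$, and let $J_B$ be the corresponding energy. Note that $G_*(s)$ and $H_*(s)$ are at least $s^4/4$. By \eqref{eq:AR}, for $\|B\|\leq\eps_0$ with $\eps_0$ small, $g^B$ satisfies (G0)--(G2), (G4) and \eqref{eq:J} with $a=7/2$ and $b=5+\theta<6$. Solutions of height at most $\alpha_*$ do not depend on $B$.

Since $\lambda_{g_*}'(\alpha_*)<0$, we can use $\lambda$ as a local parameter. After decreasing $\eps_0$, there are $\mu_0>0$ and $c_2\geq c_1>0$ with the following property. For $\mu\in[0,\mu_0]$ and $\|B\|\leq\eps_0$ there is a solution $u(\mu,B)$ for $g^B$ with multiplier $\lambda_*-\mu$. It depends on $(\mu,B)$ in a $\cC^1$ way, $u(0,B)=u_*$, and its height $\alpha(\mu,B)$ satisfies
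\begin{equation}\label{eq:height}
\alpha_*+c_1\mu\leq\alpha(\mu,B)\leq\alpha_*+c_2\mu.
\end{equation}
By Lemmas \ref{lem:large} and \ref{lem:cusp}, a further decrease of $\eps_0$ gives
\begin{equation}\label{eq:far}
\rho_{g^B}(\alpha)<\rho\quad\hbox{for all }\alpha\geq\alpha_*+c_1\mu_0.
\end{equation}

With $u=u(\mu,B)$ define
$$\Phi(\mu,B):=J_B(u)+\frac{\lambda_*-\mu}2\big(|u|_2^2-\rho\big)-c_*.$$
As $u$ solves the equation, the terms containing derivatives of $u$ drop out when we differentiate. We obtain
\begin{gather}
\partial_\mu\Phi(\mu,B)=\tfrac12\big(\rho-|u(\mu,B)|_2^2\big),\label{eq:Phi1}\\
\Phi(\mu,B)=\Phi(\mu,0)-\int_0^1\int_{\R^3}B\big(u(\mu,\vartheta B)\big)\,dx\,d\vartheta.\label{eq:Phi2}
\end{gather}
The smooth function $\rho_{g_*}'$ attains its maximum $0$ at $\alpha_*$. So $0<\rho-\rho_{g_*}(\alpha)\leq C(\alpha-\alpha_*)^3$ for $\alpha$ slightly above $\alpha_*$. By \eqref{eq:Ph i1-placeholder} and \eqref{eq:height},
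\begin{equation}\label{eq:cost}
0<\Phi(\mu,0)\leq C\mu^4\quad\hbox{for }\mu\in(0,\mu_0],\qquad\hbox{and }\Phi(\cdot,0)\hbox{ is increasing}.
\end{equation}

{\em The choice of scales.} For a sequence $(\delta_j)_{j\geq1}$ with $0<\delta_{j+1}\leq\delta_j/2$ and $\delta_1$ small, put
$$B_j(s):=\delta_j^{9/4}\,\Theta\Big(\frac{|s|-\alpha_*}{\delta_j}-1\Big),\qquad B_{\mathbf t}:=\sum_{j\geq1}t_jB_j\quad\hbox{for }\mathbf t\in[0,1]^{\mathbb N}.$$
Since $\|B_j\|\leq C\delta_j^{1/4}$, we have $\|B_{\mathbf t}\|\leq\eps_0$, and $B_{\mathbf t}$ is continuous in $\mathbf t$ for the product topology.

Let $u=u(\mu,B)$ with $\|B\|\leq\eps_0$. The measure of $\{u>\alpha_*\}$ is uniformly bounded. Also $u(r)\geq u(0)-Cr^2$, because $-\Delta u\leq C$. Together with \eqref{eq:height} this gives
\begin{equation}\label{eq:gain}
\begin{aligned}
0\leq\textstyle\int B_j(u)\,dx&\leq C\delta_j^{9/4}&&\hbox{for all }\mu,\\
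\textstyle\int B_j(u)\,dx&=0&&\hbox{for }\mu\leq\mu_j:=\delta_j/c_2,\\
\textstyle\int B_j(u)\,dx&\geq c\,\delta_j^{15/4}&&\hbox{for }\mu=3\delta_j/c_1.
\end{aligned}
\end{equation}
In the last case $u\geq\alpha_*+2\delta_j$ on a ball of radius $c\,\delta_j^{1/2}$. The constants do not depend on $(\delta_j)$. We now choose the $\delta_j$ inductively, so small that
$$3\delta_j/c_1\leq\mu_{j-1},\qquad C(3\delta_j/c_1)^4<c\,\delta_j^{15/4},\qquad C\sum_{i>j}\delta_i^{9/4}<\Phi(\mu_j,0).$$

{\em The tuning.} Put $I_j:=[\mu_j,\mu_{j-1}]$ and $\phi_j(\mathbf t):=\min_{\mu\in I_j}\Phi(\mu,B_{\mathbf t})$. The functions $\phi_j$ are continuous. For $\mu\in I_j$, the terms $B_i$ with $i<j$ do not contribute to \eqref{eq:Phi2}. So \eqref{eq:cost} and \eqref{eq:gain} yield
$$\phi_j(\mathbf t)>0\ \hbox{ if }t_j=0,\qquad\qquad\phi_j(\mathbf t)<0\ \hbox{ if }t_j=1.$$
By the Schauder--Tychonoff theorem, the map
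$$\mathbf t\mapsto\big(\min\{1,\max\{0,t_j+\phi_j(\mathbf t)\}\}\big)_{j\geq1}$$
of the Hilbert cube has a fixed point $\mathbf t$. The two inequalities force $0<t_j<1$, and hence $\phi_j(\mathbf t)=0$, for every $j$.

Let $B:=B_{\mathbf t}$ and $g:=g^B$. Then $\Phi(\cdot,B)\geq0$ on $[0,\mu_0]$, and it has a zero in each $I_j$. So it has infinitely many zeros in $(0,\mu_0)$, and they are interior minima. By \eqref{eq:Phi1}, each of them gives a positive radial solution of \eqref{eq} with energy $c_*$. Their multipliers are pairwise different.

{\em These solutions are ground states.} Since $\eta=0$, the quoted theorem of \cite{BM} shows that the least energy is attained by some $u_{g,\alpha}$ with $\rho_g(\alpha)=\rho$. By \eqref{eq:far}, $\alpha<\alpha_*+c_1\mu_0$. If $\alpha\geq\alpha_*$, then $u_{g,\alpha}=u(\mu,B)$ for some $\mu\in[0,\mu_0]$, and its energy is $c_*+\Phi(\mu,B)\geq c_*$. If $\alpha<\alpha_*$, then the monotone function $\rho_{g_*}$ is constant on $[\alpha,\alpha_*]$, and the energy equals $c_*$ by \eqref{eq:dJ}. So the least energy is $c_*$.

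Finally, repeat the argument with $B_1,\dots,B_{2k+1}$ only. Then $g$ is smooth, and $\Phi(\cdot,B)=\Phi(\cdot,0)\geq0$ on $[0,\mu_{2k+1}]$. The intervals $I_2,\dots,I_{2k+1}$ contain at least $k$ distinct zeros of $\Phi(\cdot,B)$.
\end{proof}

\section{Proof of Theorem \ref{th:uni}}

In this section $N\geq3$, $g$ satisfies (G0), (G1) and (G3), and $(\lambda,u)$ is a positive radial solution. By \eqref{eq:KW}, both $K/u^2$ and $W/u^2$ are nonincreasing in $r$. Put
$$Y:=r^Nu^2-2m,\qquad Z:=y(N-2-y)\,\omega.$$
By \eqref{eq:y}, $\dot Y=(N-2-2y)r^Nu^2$ and $\dot Z=(f/u)\dot Y$.

\begin{Lem}\label{lem:shape2}
On $(0,\infty)$ we have $P>0$, $\dot y>0$ and
\begin{equation}\label{eq:E0}
E>\frac{(N-1)y^2}{1+y},\qquad(N-2y)\hat m<1.
\end{equation}
Let $r_1$ be defined by $y(r_1)=N-2$. Then $(f/u)Y\leq Z$ on $(0,r_1]$, and $\hat m>\frac12$ on $[r_1,\infty)$.
\end{Lem}

\begin{proof}
By \eqref{eq:P}, $P$ is a concave function of $m$. It vanishes at $m=0$ and at $m=m_\infty$, and its slope tends to $-2\lambda$. So $P>0$, and $\dot y>0$ by \eqref{eq:y}. Now \eqref{eq:E0} follows from
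$$\frac{Eu^2}{r^2}=2(N-1)\int_r^\infty q^2\,\frac{dt}t=\int_r^\infty\frac{(N-1)y^2}{1+y}\,d\Big(-\frac{u^2}{t^2}\Big),\qquad r^Nu^2=\int_0^r(N-2y)\,dm.$$
The function $Y$ first increases and then decreases to $-2m_\infty$. So it changes sign exactly once, at some $r_0$. On $(0,r_0)$ the function $Z-(f/u)Y$ increases from $0$, since its derivative is $-(f/u)'Y$. Hence $Z(r_0)>0$, that is, $r_0<r_1$. On $[r_0,r_1]$ we have $Y\leq0\leq Z$, and $f>0$ by \eqref{eq:y} and $\dot y>0$.
\end{proof}

Put $m^+:=m_\infty-m$ and $T^+:=\int_r^\infty q^2\,dV$, and let
$$\Sigma:=2\lambda m_\infty+\tfrac2N\big(y(N-y)\omega-2T^+\big).$$
Where $y>\frac{N-2}2$ we define
$$a_1:=\max\{N-2y,0\},\qquad a_2:=2y-N+2,$$
$$\kappa_1:=a_2\Sigma/\omega+\tfrac2Na_1y(N-2-y),\qquad\kappa_2:=a_2-a_1(2\hat m-1).$$
By \eqref{eq:E0}, $\kappa_2>0$.

\begin{Lem}\label{lem:kappa}
If $\frac{N-2}2<y\leq N-2$, then $\kappa_1\geq0$. If $y\geq N-2$, then $\kappa_1\geq\lambda r^2\kappa_2$.
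\end{Lem}

\begin{proof}
Since $\dot\omega=-a_2\omega$, we have $T^+=(N-2)\omega+\int_r^\infty(y-N+2)^2\omega\,\frac{dt}t$. Where $y\geq N-2$, Lemma \ref{lem:shape} gives $(y-N+2)^2\leq\lambda t^2$. Where $\frac{N-2}2<y\leq N-2$, the quotient $(y-N+2)^2/a_2$ is decreasing. Hence
$$T^+\leq\frac{y^2}{a_2}\omega+\lambda m^+\ \hbox{ if }\tfrac{N-2}2<y\leq N-2,\qquad T^+\leq(N-2)\omega+\lambda m^+\ \hbox{ if }y\geq N-2.$$
In the first case $\kappa_1\geq\frac2Ny(N-2-y)(2y-N+a_1)\geq0$.

If $N=3$ and $1\leq y\leq\frac32$, then $\Sigma/\omega\geq\frac23(y-1)(2-y)+2\lambda r^2\hat m$ and $a_1+a_2=2$. So
$$\kappa_1-\lambda r^2\kappa_2\geq\tfrac43(y-1)^2+2\lambda r^2(2\hat m-1)\geq0.$$

It remains to treat $y\geq y_N:=\max\{N-2,N/2\}$. Here $a_1=0$, and we need $\Sigma\geq\lambda r^Nu^2$. From $(y(N-y)\omega)\dot{}=r^N\big((N-2y)uf-2q^2\big)$ and $uf\geq-\lambda u^2$ we get
$$\Sigma=2\lambda m_\infty+\frac2N\int_r^\infty(2y-N)uf\,dV\geq2\lambda m_\infty-\frac2N\lambda r^Nu^2.$$
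By \eqref{eq:gauss},
$$\frac{2m_\infty}{r^Nu^2}\geq\Gamma(N/2)\,e^yy^{-N/2}\geq\gamma_N:=\Gamma(N/2)\,e^{y_N}y_N^{-N/2}.$$
The numbers $\gamma_3,\dots,\gamma_6$ are $2.16\ldots$, $1.84\ldots$, $1.71\ldots$ and $1.70\ldots$. For $N\geq5$ we have $\gamma_{N+2}/\gamma_N=\frac{e^2}2(1-\frac2N)^{N/2}>1$. So $\gamma_N>\frac53\geq1+\frac2N$, and the claim follows.
\end{proof}

For a regular radial solution $v$ of \eqref{eq:lin} put
$$\xi:=\frac v{rq},\qquad\sigma:=\dot\xi+N\xi,\qquad n:=r^Nu^2\xi+2\int_0^ruv\,dV=\int_0^r\sigma\,dm,\qquad\zeta:=\frac nm.$$
Thus $n$ is the variation of the mass of $\{u>s\}$ at the fixed level $s=u(r)$, and $\dot\zeta=(\sigma-\zeta)/\hat m$. Since $L(ru')=2f$, equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:xi}
(r^Nq^2\dot\xi)\dot{}=r^{N+1}q\,(\tau u-2f\xi).
\end{equation}
Using \eqref{eq:y}, \eqref{eq:P} and \eqref{eq:xi} we find
$$\big(r^N(4F\xi-2q^2\dot\xi-\tau u^2)\big)\dot{}=r^N(4F\sigma-N\tau u^2),\qquad\big(P\xi+y\omega\dot\xi\big)\dot{}=r^N(\tau u^2-H\sigma).$$
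Both brackets are $O(r^{N-2})$ as $r\to0$. We add $N-2$, respectively $N$, times the second identity to the first and integrate. For any $k\in\R$ this gives
\begin{align}
\int_0^rW(\sigma+k)\,dV&=P(N\xi+k)+2Z(\xi+\dot\xi)-(N-2)y\omega\dot\xi-\tau Y+2\lambda(n+km),\label{eq:IW}\\
-N\int_0^rK\sigma\,dV&=2\lambda n+\omega\Big(\big((N+2)E-2y^2-N(N-2)y\big)\xi+(N-2y)y\dot\xi-\tau r^2\Big).\label{eq:IK}
\end{align}

We shall often use the following observation. If $n+km\geq0$ on $(0,r)$ and $n+km=0$ at $r$, then integration by parts gives
\begin{equation}\label{eq:signs}
\begin{gathered}
\int_0^rW(\sigma+k)\,dV=-\int_0^r(n+km)\,d\Big(\frac W{u^2}\Big)\geq0,\\
\frac{r^N}N(N\xi+k)=\int_0^r(\sigma+k)\,dV=-\int_0^r(n+km)\,d(u^{-2})\leq0.
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:inner}
Let $v(0)\geq0$. If $\tau\leq0$, then $\zeta$ is nonincreasing on $(0,r_1]$. If $\tau>0$, then $\zeta\geq c>0$ on $\{y\leq\frac{N-2}2\}$.
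\end{Lem}

\begin{proof}
Let $\tau\leq0$. By linearity and continuity we may assume that $v(0)>0$. Put
$$R:=-2Z(\xi+\dot\xi)+\tau Y.$$
As $r\to0$ we have $\xi\sim c_0r^{-2}$, $\dot\xi\sim-2c_0r^{-2}$ and $\zeta\sim Nc_0r^{-2}$ with $c_0>0$. So $\dot\zeta<0$ and $R>0$ for small $r$.

Suppose that both inequalities hold on $(0,r_2)$, where $r_2<r_1$. For $r\leq r_2$ we apply \eqref{eq:IW} and \eqref{eq:signs} with $k=-\zeta(r)$, and obtain
\begin{equation}\label{eq:R}
N\xi\leq\zeta,\qquad-(N-2)y\omega\dot\xi\geq R.
\end{equation}
In particular $\dot\xi\leq0$. By \eqref{eq:xi} and Lemma \ref{lem:shape2},
$$\dot R=-2(N-1)Z\dot\xi-(N-2)r^Nu^2\Big(\frac{fR}{uZ}+\tau\Big(1-\frac{fY}{uZ}\Big)\Big)\geq-(N-2)\frac{r^Nuf}Z\,R.$$
So $R(r_2)>0$. By \eqref{eq:R}, $\sigma<N\xi\leq\zeta$ at $r_2$, that is, $\dot\zeta(r_2)<0$. Hence both inequalities hold on all of $(0,r_1)$, which proves the first claim.

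For $v=\vp$, \eqref{eq:R} reads $2(N-2-y)\xi\geq(2y-N+2)\dot\xi$. So $\vp\geq0$ on $\{y\leq\frac{N-2}2\}$, and its function $\zeta$ is nonnegative there. For $v=\psi$ we have $\zeta(0+)>0$, and $\zeta$ is nondecreasing on $(0,r_1]$ by the first claim applied to $-\psi$. The second claim follows by linearity.
\end{proof}

\begin{Lem}\label{lem:key}
If $v\in X\setminus\{0\}$ solves \eqref{eq:lin}, then $v(0)\int_{\R^N}uv\,dx<0$.
\end{Lem}

\begin{proof}
Otherwise, changing the signs of $v$ and $\tau$ if necessary, we have $v(0)\geq0$ and $n_\infty:=n(\infty)=2\int_0^\infty uv\,dV\geq0$. Letting $r\to\infty$ in \eqref{eq:IK}, we get
$$N\int_0^\infty n\,d\Big(-\frac K{u^2}\Big)=N\int_0^\infty K\sigma\,dV=-2\lambda n_\infty\leq0.$$
By (G1), $K/u^2$ is not constant, so $n\leq0$ somewhere. Since $\zeta(\infty)\geq0$, Lemma \ref{lem:inner} shows that $\zeta$ attains its infimum $-k\leq0$ at some $r$ with $y(r)>\frac{N-2}2$. If $\tau\leq0$, we may take $r\geq r_1$. From now on we work at this point. We have $n+km\geq0$ on $(0,\infty)$, and at $r$,
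$$n=-km,\qquad\sigma=-k,\qquad N\xi=-k-\dot\xi.$$

By \eqref{eq:signs}, $\dot\xi\geq0$, with equality only if $n+km\equiv0$ on $(0,r)$. In that case $\xi\equiv-k/N$ on $(0,r)$, and \eqref{eq:xi} gives $N\tau+2kf/u\equiv0$ there. This forces $k=\tau=0$ and $v=0$. So $\dot\xi>0$.

We now derive three inequalities. First, \eqref{eq:IW} and \eqref{eq:signs} give
\begin{equation}\label{eq:A}
\Big(E-\frac{2(N-1)}Ny(N-2-y)\Big)\dot\xi+\frac2Nky(N-2-y)-\tau r^2(2\hat m-1)\leq0.
\end{equation}

Second, $\int_r^\infty K(\sigma+k)\,dV=-\int_r^\infty(n+km)\,d(K/u^2)\geq0$. We have $NK=\frac4Ngu-\frac{N+2}NW$ and $\int_r^\infty uf\,dV=T^+-y\omega$. With \eqref{eq:P}, this gives
$$N\int_r^\infty K\,dV=\frac4NT^+-2\lambda m^++\Big(\frac{N+2}NE-Ny\Big)\omega.$$
Combining this with \eqref{eq:IK} at $r$ and at $\infty$, we obtain
\begin{equation}\label{eq:B}
\frac{(N+2)E-2(N-1)y(N-y)}N\,\dot\xi+\frac{k\Sigma}\omega+\tau r^2+\frac{2\lambda n_\infty}\omega\leq0.
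\end{equation}

Third, $\int_0^\infty W(\sigma+k)\,dV\geq0$. So \eqref{eq:IW} at $\infty$ gives
\begin{equation}\label{eq:C}
\tau+\lambda n_\infty/m_\infty\geq-k\lambda.
\end{equation}

Put $b_0:=\frac{(N-1)y(y+2)}{N(1+y)}$. By \eqref{eq:E0}, the coefficient of $\dot\xi$ exceeds $b_0a_2$ in \eqref{eq:A}, and it exceeds $b_0(2y-N)$ in \eqref{eq:B}. Hence $\dot\xi$ has a positive coefficient in the sum of $a_1$ times \eqref{eq:A} and $a_2$ times \eqref{eq:B}. Dropping this term we find
\begin{equation}\label{eq:final}
k\kappa_1+\tau r^2\kappa_2+2a_2\lambda n_\infty/\omega<0.
\end{equation}
If $r<r_1$, then $\tau>0$, and all three terms are nonnegative by Lemma \ref{lem:kappa}. If $r\geq r_1$, then $\hat m>\frac12$, so $\kappa_2\leq a_2$ and $2/\omega\geq r^2/m_\infty$. By \eqref{eq:C} and Lemma \ref{lem:kappa}, the left-hand side of \eqref{eq:final} is then at least $k(\kappa_1-\lambda r^2\kappa_2)\geq0$. Both cases are contradictory.
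\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uni}]
Lemma \ref{lem:key} implies (ND), since $\psi(0)=0$. So Proposition \ref{prop:curve} applies to the convex set of all $g$ satisfying (G0), (G1) and (G3). Lemma \ref{lem:key} with $v=\partial_\alpha u_\alpha$ gives $\rho_g'<0$.

Assume in addition (G4) and \eqref{eq:small}, and let $u$ be a normalized ground state. Then $u$ minimizes $J$ on $\cS\cap\cM$, and so does $|u|$. As $g'(0)=0$, every such minimizer solves \eqref{eq}; see the proof of \cite[Theorem 1.1(a)]{BM}. By the strong maximum principle, $|u|>0$. So $u$ or $-u$ is a positive solution of mass $\rho$, and there is only one of these up to translation.
\end{proof}

The ground state energy map $c(\rho):=\inf_{\cS\cap\cM}J$ was shown in \cite{BM} to be continuous and strictly decreasing. Our results also describe its differentiability.

\begin{Prop}
In the situation of Theorem \ref{th:main}, $c$ is not differentiable at $\rho$. Under (G0), (G1), (G3) and (G4), $c$ is of class $\cC^2$ on the range \eqref{eq:small}, and $c'=-\lambda/2$.
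\end{Prop}

\begin{proof}
Let $(\lambda,u)$ be a ground state in Theorem \ref{th:main}. By \eqref{eq:neg} and the implicit function theorem, for $\vartheta$ near $1$ there is a $\cC^1$ function $t(\vartheta)$ with $t(1)=1$ and $u^\vartheta:=\vartheta t^{3/2}u(t\,\cdot)\in\cM$. Then $c(\vartheta^2\rho)\leq J(u^\vartheta)$, with equality at $\vartheta=1$. The derivative of $J(u^\vartheta)$ at $\vartheta=1$ is $-\lambda\rho$. If $c'(\rho)$ existed, it would equal $-\lambda/2$ for every ground state, which is impossible. The second claim follows from \eqref{eq:dJ} and $\rho_g'<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} T. Bartsch, N. Soave, {\em A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems}, J. Funct. Anal. 272 (2017), 4998--5037.

\bibitem{BL} H. Berestycki, P.-L. Lions, {\em Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

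\bibitem{BM} B. Bieganowski, J. Mederski, {\em Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth}, J. Funct. Anal. 280 (2021), 108989.

\bibitem{CGH} C. Cort\'azar, M. Garc\'ia-Huidobro, P. Herreros, {\em Multiplicity results for ground state solutions of a semilinear equation via abrupt changes in magnitude of the nonlinearity}, Discrete Contin. Dyn. Syst.

\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, {\em Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. London Math. Soc. 106 (2013), 318--344.

\bibitem{DST} S. Dovetta, E. Serra, L. Tentarelli, {\em Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions}, arXiv:2503.15142.

\bibitem{DSTi} S. Dovetta, E. Serra, P. Tilli, {\em Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. 374 (2020), 107352.

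\bibitem{FL} R. L. Frank, E. Lenzmann, {\em Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{HS} H. Hajaiej, L. Song, {\em Uniqueness of normalized ground states for NLS models}, arXiv:2302.09681.

\bibitem{J} L. Jeanjean, {\em Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JL} L. Jeanjean, S.-S. Lu, {\em A mass supercritical problem revisited}, Calc. Var. Partial Differential Equations 59 (2020), 174.

\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, {\em A global branch approach to normalized solutions for the Schr\"odinger equation}, J. Math. Pures Appl. 183 (2024), 44--75.

\bibitem{K} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LRN} M. Lewin, S. Rota Nodari, {\em The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), 197.

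\bibitem{LN} Y. Li, W.-M. Ni, {\em Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.

\bibitem{Luo} H. Luo, {\em Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\R^3$}, arXiv:2611.38524.

\bibitem{PS} L. A. Peletier, J. Serrin, {\em Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. 81 (1983), 181--197.

\bibitem{ST} J. Serrin, M. Tang, {\em Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. 49 (2000), 897--923.

\bibitem{SZ} L. Song, W. Zou, {\em Uniqueness of positive solutions of double-power nonlinear stationary Schr\"odinger equations: the fixed frequency case and the fixed mass case}, arXiv:2609.15882.

\bibitem{W} M. I. Weinstein, {\em Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

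\end{thebibliography}

\end{document}
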